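\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\def\cC{\mathcal{C}}
\def\cO{\mathcal{O}}
\def\cU{\mathcal{U}}
\def\bC{\mathbb{C}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\bP{\mathbb{P}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Quasinormal modes of black holes from a single bound state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quasinormal frequencies are expected to follow from the bound state energies of the inverted potential by analytic continuation in the Planck constant. For realistic black hole potentials, this has been tested only for low overtones. We prove that the continuation produces the whole spectrum of the Schwarzschild and Reissner--Nordstr\"om black holes. For every multipole $l\geq 1$ and every non-extremal charge, one bound state suffices: all the energies are branches of one analytic function, and every quasinormal frequency is obtained from a branch of it. We also prove that the WKB series diverges for each of these multipoles and each overtone. The Borel sum of the series for the fundamental mode determines, by analytic continuation, all the overtones exactly.
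\end{abstract}

\section{Introduction}
A perturbed black hole relaxes through a discrete set of damped oscillations, its quasinormal modes. Their complex frequencies govern the late part of a merger signal, and many ways of computing them have been developed; see the reviews~\cite{kokkotas,berti}. One of the oldest is due to Blome, Ferrari and Mashhoon~\cite{blome,ferrari}. They turn the potential barrier upside down and continue the resulting bound state energies in the parameters of the problem. Our aim is to find out how much of the quasinormal spectrum these bound states contain.

Hatsuda~\cite{hatsuda} put this idea in a form where only the Planck constant is continued:
\begin{equation}
\omega_n^2=-E_n(\hbar=i).
\label{eq:key}
\end{equation}
The perturbative series of $E_n(\hbar)$ is then the WKB series of Iyer and Will~\cite{iyer}. He computed it to the 200th order by the Bender--Wu method~\cite{bender} for the first three overtones of several multipoles. The data indicate that the series diverges, as was also observed in~\cite{matyjasek}, and that its Borel sum is the exact frequency. The relation \eqref{eq:key} was assumed in~\cite{hatsuda}, and its proof or disproof was posed as an open problem. High overtones were out of reach.

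Later work has made the question sharper. V\"olkel proposed to continue numerically computed energies~\cite{volkel22}. Ma, Zhou and Huang did so for the Schwarzschild and Reissner--Nordstr\"om potentials~\cite{ma,zhou}. For the $l=2$ gravitational modes of Schwarzschild they reach $n\leq4$, after which singularities of $E_n$ obstruct the method. The validity and the completeness of the correspondence have been questioned in~\cite{richarte,li}. Indeed, the two spectra look quite different. The energies accumulate geometrically at zero~\cite{volkel25,hod}, and they are not the same for the Regge--Wheeler and Zerilli potentials~\cite{shahzad}. On the analytic side, exact WKB quantization conditions have been studied in~\cite{miyachi,shiga}, and Bohr--Sommerfeld rules have been proved in the limit of large $l$~\cite{sabarreto,hitrik}. To our knowledge, none of these works decides whether all the modes of a given multipole come from bound states.

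We show that they do, and that for $l\geq1$ and non-extremal charge they all come from the \textit{ground state}. Bound states and quasinormal modes lie on a complex curve, and our main result is that this curve is irreducible. Thus the function $E_0(\hbar)$ has all the other energies as its branches, and \eqref{eq:key} holds for every overtone along a suitable path. The agreement of the labels on the two sides is a property of the path, since any pair of labels can be realized. We also prove the divergence of the WKB series. No large-$l$ limit and no numerical input are used.

This is a black hole counterpart of the connectedness of the levels of the quartic oscillator with a given parity, discovered by Bender and Wu~\cite{bender} and proved by Eremenko and Gabrielov~\cite{eremenko}. Connections between particular overtones under a localized deformation of the potential have been found numerically in~\cite{ould}. Our proof is different from that of~\cite{eremenko}. It uses the monodromy around spatial infinity, whose importance for black hole scattering is known from~\cite{mano,castro}.

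The paper is arranged as follows. In section~\ref{sec:curve} we state the results and show that every mode comes from some bound state. Section~\ref{sec:mono} contains the main argument, the proof of irreducibility, and then the proof of divergence. In section~\ref{sec:ex} we check our assumptions for the Schwarzschild and Reissner--Nordstr\"om black holes. Section~\ref{sec:summary} lists what remains open. Appendix~\ref{app:Borel} proves Borel summability at small $\hbar$ by standard methods.

\section{Bound states and quasinormal modes}\label{sec:curve}

\subsection{Basic idea and results}
We set $2M=1$ and write $x$ for the tortoise variable:
\begin{equation}
f=1-\frac1r+\frac{Q^2}{r^2},\qquad \frac{dx}{dr}=\frac1f,\qquad x=r+\log r+\cO(1/r),\qquad 0\leq Q\leq\frac12 .
\end{equation}
The zeros of $r^2f$ are $r_-\leq r_+$, and $\kappa=f'(r_+)/2$. The potential is $V=fU$. The Schr\"odinger equation $-\hbar^2\psi_{xx}-V\psi=E\psi$ with the inverted potential reads
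\begin{equation}
\psi_{xx}=(k^2-\lambda V)\psi,\qquad \lambda=\frac1{\hbar^2},\qquad E=-\frac{k^2}{\lambda}.
\label{eq:ode}
\end{equation}
For $\lambda=-1$ and $k=-i\omega$ this is the master equation of black hole perturbation theory. In both problems one asks for a solution that behaves as $e^{kx}$ at the horizon and as $e^{-kx}$ at infinity. We therefore study this condition for complex $\lambda$ and $k$. As usual, quasinormal frequencies are taken in the $\omega$-plane cut along the negative imaginary axis.\footnote{The proofs also cover modes on the cut and on the other sheets of $\log\omega$, except at $\omega=-ij\kappa$ ($j=0,1,\dots$), where the two exponents at the horizon differ by an integer.}

We use three assumptions.
\begin{itemize}
\item[(A)] $U$ is a real rational function of $r$, finite and positive on $[r_+,\infty)$, and $U=\cO(r^{-2})$ at infinity.
\item[(B)] $Q<1/2$, and $U=Lr^{-2}(1+b/r+d/r^2+\cdots)$ with $L>0$ and
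\begin{equation}
\Theta:=3(1-b)^2-12Q^2-4d<16 .
\end{equation}
\item[(C)] $V$ attains its maximum $V_{\max}$ at only one point $x_0$, and $V_{xx}(x_0)<0$.
\end{itemize}
All the potentials of~\cite{hatsuda} satisfy (A). They satisfy (B) and (C) whenever $l\geq1$ and $Q<1/2$; see section~\ref{sec:ex}.

Only $\hbar^2$ enters \eqref{eq:ode}. We say that a frequency $\omega$ is \textit{reached from} $E_n$ if there is a path in the punctured $\hbar^2$-plane, from the positive axis to $\hbar^2=-1$, along which $E_n$ continues analytically and tends to $-\omega^2$. Our continuations are holomorphic at the endpoint if the mode is simple, and have at worst an algebraic branch point there otherwise.

\begin{theorem}\label{th:1}
Under {\rm(A)}, every quasinormal frequency is reached from some $E_n$.
\end{theorem}

\begin{theorem}\label{th:2}
Under {\rm(A)} and {\rm(B)}, the energies $E_0,E_1,E_2,\dots$ are analytic continuations of one another, and every quasinormal frequency is reached from each of them.
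\end{theorem}

\begin{theorem}\label{th:3}
Under {\rm(A)}, {\rm(B)} and {\rm(C)}, the perturbative series of $E_n$ in $\hbar$ has zero radius of convergence for every $n$. It is Borel summable to $E_n$ for small $\hbar>0$. Hence every quasinormal frequency is reached from the Borel sum of any one of these series.
\end{theorem}

Theorem~\ref{th:2} is not a general fact about potential wells. For the P\"oschl--Teller potential $V=1/\cosh^2x$, each level lies on its own curve $\lambda=(k+n)(k+n+1)$.

\subsection{The spectral curve}
We put $k=e^t$, so that $\arg k=\im t$, and define the connected domain
\begin{equation}
\Omega=\{t\in\bC:\ e^t\neq-\kappa,-2\kappa,\dots\}.
\end{equation}
Below, $C$ denotes positive constants that may change from line to line.

Infinity is an irregular singular point of rank one. On the Riemann surface of $\log r$ over large $|r|$, there is a unique solution $v(r;\lambda,t)$ with $v\sim e^{-kx}$ in $|\arg (kr)|<3\pi/2$, and this asymptotic form may be differentiated~\cite[ch.~7]{olver}. On a ray with $|\arg(kr)|<\pi/2$, the function $\varphi=e^{kx}v$ solves
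\begin{equation}
\varphi(r)=1-\lambda\int_r^\infty\frac{1-e^{-2k(x'-x)}}{2k}\,U(r')\varphi(r')\,dr' .
\label{eq:volterra}
\end{equation}
Iteration shows that $v$ is entire in $(\lambda,t)$.

For $Q<1/2$, let $u=e^{kx}(1+\cO(r-r_+))$ be the Frobenius solution at the horizon. It is holomorphic in $(\lambda,k)$ for $k\neq-\kappa,-2\kappa,\dots$. For $Q=1/2$, the variable $\tilde r=1/(4r-2)$ gives $-x=\tilde r+\log\tilde r+\text{const}+\cO(1/\tilde r)$ and $V=\cO(\tilde r^{-2})$, and we construct $u\sim e^{kx}$ in the same way as $v$. We compare the two solutions on the real axis and define
\begin{equation}
D(\lambda,t)=e^{-kt}\,W[v,u],\qquad W[v,u]=vu_x-v_xu .
\end{equation}
The function $D$ is holomorphic on $\bC\times\Omega$. We call its zero set $\cC$ the \textit{spectral curve}. The quasinormal modes are its points with $\lambda=-1$ and $|\im t|<\pi$.

The first Born approximation, computed for $k>0$ and continued in $t$, is
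\begin{equation}
D(\lambda,t)=e^{-kt}\Bigl(2k-\lambda\int_{-\infty}^\infty V\,dx\Bigr)+\cO(\lambda^2).
\label{eq:born}
\end{equation}
In particular $D(0,t)\neq0$, so $\cC$ contains no line $t=\text{const}$.

For $Q<1/2$ we also need the rough bound
\begin{equation}
D(\lambda,t)=\cO(|k|^{-C})\qquad(\re t\to-\infty,\ \ \lambda\text{ and }\im t\text{ bounded}).
\label{eq:rough}
\end{equation}
By \eqref{eq:volterra}, $v$ and $rv_r$ are bounded at $r=1/k$. Between a fixed large radius and $|r|=1/|k|$, the first order system for $(\psi,r\psi_r)$ in the variable $\log r$ has bounded coefficients. Gronwall's inequality then gives \eqref{eq:rough}.

Now let $t$ be real. At a zero of $D$ the solution $u$ is square integrable, and
\begin{equation}
\lambda\int V|u|^2dx=\int(|u_x|^2+k^2|u|^2)\,dx,\qquad \partial_\lambda W[v,u]=-\int Vuv\,dx .
\end{equation}
So the zeros in $\lambda$ are positive and simple. By Sturm--Liouville theory they form a sequence $\lambda_0(t)<\lambda_1(t)<\cdots\to\infty$, and each $\lambda_n(t)$ is real analytic, strictly increasing and unbounded. We denote its graph by $\gamma_n$. The arc $\gamma_n$ consists of regular points of $\cC$, and on it $-k^2/\lambda$ is the energy $E_n$.

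\subsection{Recovering the quasinormal modes}\label{sec:recover}
Each arc lies in exactly one irreducible component of $\cC$. For a component $Z$ we write $S(Z)=\{n:\gamma_n\subset Z\}$.

We use the scarcity theorem of Oka and Nishino~\cite{nishino} in the following form~\cite[ch.~VII]{aupetit}. Let $t\mapsto K(t)$ be an upper semicontinuous map from a plane domain to non-empty compact subsets of $\bC$, whose graph has a pseudoconvex complement. Suppose that $K(t)$ is finite on a set of positive capacity, for example an interval. Then, outside a closed discrete set, $K(t)$ consists of a fixed finite number of points, which are locally holomorphic in $t$.

\begin{lemma}\label{lem:finite}
The set $S(Z)$ is not empty. If it has $N<\infty$ elements, then $Z$ is the zero set of a polynomial
\begin{equation}
H(\lambda,t)=1+H_1(t)\lambda+\dots+H_N(t)\lambda^N
\end{equation}
with coefficients holomorphic on $\Omega$. For real $t$ its roots are $\lambda_n(t)$, $n\in S(Z)$.
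\end{lemma}

\begin{proof}
Let $K(t)=\{0\}\cup\{1/\lambda:(\lambda,t)\in Z\}$. Its graph is closed, and it is locally bounded because $D(0,t)\neq0$. So $K$ is compact valued and upper semicontinuous. The complement of the graph is the complement of a hypersurface in $\Omega\times(\bC\setminus\{0\})$, and is therefore pseudoconvex.

Suppose that $S(Z)$ has $N$ elements, $0\leq N<\infty$. Then $K(t)$ has $N+1$ points for all real $t$, and hence for all $t$ outside a discrete set. Let $z_j(t)$ be the non-zero ones, and put $H=\prod_j(1-\lambda z_j)$. The coefficients are locally bounded, so they extend across the discrete set. Since $Z$ contains no line $t=\text{const}$, we get $Z=\{H=0\}$. For $N=0$ this set would be empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
Let $Z$ be a component through a given quasinormal mode. It contains an arc $\gamma_n$, so $\lambda$ is not constant on $Z$. The regular part of $Z$ is connected, and it remains so when we delete the discrete set of critical points of $\lambda$. We can therefore join $\gamma_n$ to the mode by a path that avoids singular and critical points, except possibly at its end. Along this path, $-k^2/\lambda$ is an analytic continuation of $E_n$ in $\hbar^2=1/\lambda$. Its final value is $k^2=-\omega^2$.
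\end{proof}

By the same argument, Theorem~\ref{th:2} follows once we know that $\cC$ is irreducible.

\section{Monodromy analysis}\label{sec:mono}
In this section we assume (A) and (B). Dividing $V$ by $L$ only rescales $\lambda$, so we take $L=1$. We first show that one component of $\cC$ contains all but finitely many arcs. We then show that there is no other component.

Let $\lambda_n^0=\lim_{t\to-\infty}\lambda_n(t)$ be the coupling at which the $n$-th bound state appears. Since $x^2V\to1$ as $x\to+\infty$, Kneser's oscillation criterion gives infinitely many bound states for every $\lambda>1/4$. On the other hand, $V\leq C/x^2$ on the whole line. For small $\lambda$, Hardy's inequality shows that $-\partial_x^2-\lambda V$ is non-negative on functions vanishing at $x=0$, so there is at most one bound state. Thus
\begin{equation}
0\leq\lambda_n^0\leq\tfrac14\quad\text{for all }n,\qquad \lambda_n^0>0\quad\text{for }n\geq1 .
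\label{eq:thresholds}
\end{equation}

\subsection{Monodromy at infinity}
Let $\Delta(\lambda,k)$ be the trace of the monodromy of \eqref{eq:ode} along a large circle in the $r$-plane. It is entire in $(\lambda,k^2)$, and the determinant of the monodromy is one. Along this circle $x$ increases by $2\pi i$. By the uniqueness of $v$, the solution $e^{-kt}v$ therefore changes in the same way under $r\to e^{2\pi i}r$ and under $t\to t+2\pi i$. Since $u$ depends only on $k$, the Cayley--Hamilton theorem gives
\begin{equation}
D(\lambda,t+2\pi i)+D(\lambda,t-2\pi i)=\Delta(\lambda,k)\,D(\lambda,t).
\label{eq:rec}
\end{equation}
This recurrence is our main tool. Where $\Delta\neq\pm2$, it has the local solution
\begin{equation}
D(\lambda,t+2\pi ip)=a_+\Lambda^p+a_-\Lambda^{-p},\qquad \Lambda+\Lambda^{-1}=\Delta,\qquad p\in\bZ,
\label{eq:apm}
\end{equation}
with $a_\pm$ and $\Lambda$ holomorphic in $(\lambda,t)$. The combination
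\begin{equation}
P(\lambda,k):=D(\lambda,t)^2-D(\lambda,t+2\pi i)D(\lambda,t-2\pi i)=(4-\Delta^2)\,a_+a_-
\end{equation}
is single valued in $k$. By \eqref{eq:rough} it has at most a pole along $k=0$.

At $k=0$ infinity is a regular singular point, with solutions $r^{\nu}$ and $r^{1-\nu}$ to leading order. Hence
\begin{equation}
\Delta(\lambda,0)=2\cos2\pi\nu,\qquad \nu=\tfrac12-\mu,\qquad \lambda=\tfrac14-\mu^2,\qquad
\partial_\lambda\Delta(\lambda,0)=-\frac{2\pi\sin2\pi\mu}{\mu}.
\label{eq:Delta0}
\end{equation}
On $[0,1/4]$ this function decreases strictly from $2$ to $-2$, and its derivative vanishes only at $\lambda=0$. Next, inserting \eqref{eq:born} into \eqref{eq:rec}, we find
\begin{equation}
\Delta(\lambda,k)=2\cos2\pi k-4\pi^2\lambda^2g(\lambda,k),
\label{eq:g}
\end{equation}
where $g$ is entire and even in $k$. By \eqref{eq:Delta0}, $g(\lambda,0)=\sin^2\pi\nu/(\pi\lambda)^2=1+2\lambda+\cO(\lambda^2)$, and this has no zero on $[0,1/4]$. Near the origin we may replace $\lambda$ by the coordinate $\eta=\pi\lambda\sqrt g$. The level curves $\Delta=2\cos2\pi\nu$ then become
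\begin{equation}
\eta^2=\sin^2\pi\nu-\sin^2\pi k .
\label{eq:node}
\end{equation}

We need three more facts about $\Delta$ and $D$.

\begin{lemma}\label{lem:hill}
If $\Delta(\lambda,k)\in[-2,2]$, then $|\im\lambda|\leq C(1+|k|^2)$. For each $t\in\Omega$, the function $\Delta(\cdot,k)$ is not constant and $P(\cdot,k)$ is not identically zero.
\end{lemma}

\begin{proof}
Since $\sqrt V\,dx=(1+\cO(1/r))\,dr/r$, there is a holomorphic coordinate $z=r+\cO(1)$ near infinity with $dz/z=\sqrt V\,dx$. On a fixed large circle $z=z_0e^{i\theta}$, the function $\phi=V^{1/4}\psi$ satisfies Hill's equation
\begin{equation}
-\phi_{\theta\theta}-\Bigl(V^{-1/4}(z\partial_z)^2V^{1/4}+\frac{k^2}{V}\Bigr)\phi=-\lambda\phi .
\end{equation}
Its discriminant is $-\Delta$, because $V^{1/4}$ changes sign around the circle. If $\Delta\in[-2,2]$, there is a Floquet solution with a multiplier of modulus one. We multiply by $\bar\phi$, integrate over a period and take the imaginary part. This gives the bound.

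As for any Hill equation, the discriminant has order $1/2$ in $\lambda$ and behaves as $2\cosh(2\pi\sqrt\lambda)$ for $\lambda\to+\infty$. So it is not constant. If $P(\cdot,k)\equiv0$, the meromorphic function $\Lambda=D(\cdot,t+2\pi i)/D(\cdot,t)$ satisfies $\Lambda+\Lambda^{-1}=\Delta$. It is then entire, zero-free and of order at most $1/2$. Hence it is constant, and so is $\Delta$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:common}
For $(\lambda,k)$ in a neighborhood of $[0,1/4]\times\{0\}$, the functions $D(\lambda,t)$ and $D(\lambda,t+2\pi i)$ have no common zero.
\end{lemma}

\begin{proof}
At a common zero, $v(t)$ and $v(t+2\pi i)$ are both proportional to $u$. The asymptotic forms on the rays $\arg r=-\im t-\pi/2$ and $\arg r=-\im t-3\pi/2$ give
\begin{equation}
W[v(t),v(t+\pi i)]=2k=W[v(t+2\pi i),v(t+\pi i)] .
\end{equation}
Hence $v(t+2\pi i)=v(t)$. The monodromy then has the eigenvalue $e^{-2\pi ik}$, and $\Delta=2\cos2\pi k$. Where $g\neq0$, \eqref{eq:g} forces $\lambda=0$. But $D(0,t)\neq0$.
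\end{proof}

\begin{lemma}\label{lem:level}
For $0<\lambda^0\leq1/4$, the level set of $\Delta$ through $(\lambda^0,0)$ is locally a graph
\begin{equation}
\lambda=G(k)=\lambda^0+c\,k^2+\cO(k^4),\qquad c\neq0 .
\label{eq:G1}
\end{equation}
The level set through $(0,0)$ consists of the two graphs
\begin{equation}
\lambda=G(k)=\pm ik+k^2+\cO(k^3).
\label{eq:G2}
\end{equation}
\end{lemma}

\begin{proof}
The second statement follows from \eqref{eq:node} with $\nu=0$ and $\eta=\pi\lambda(1+\lambda+\cO(|\lambda|^2+|k|^2))$.

For the first, the implicit function theorem gives an even function $G$, with $c$ continuous in $\lambda^0\in(0,1/4]$. Let $\lambda^0<1/4$, and let $\psi_1=r^\nu(1+\cO(1/r))$ and $\psi_2=r^{1-\nu}(1+\cO(1/r))$ be the solutions at $(\lambda^0,0)$. Along the level curve, $\psi_1$ deforms to a solution $\psi$ with the same multiplier $e^{2\pi i\nu}$. Since $W[\psi,\psi_2]$ is single valued on the large circle,
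\begin{equation}
\oint\bigl(k^2-(G(k)-\lambda^0)V\bigr)\psi\,\psi_2\,dx=0 .
\end{equation}
With $Y=\psi_1\psi_2=r+Y_0+Y_1/r+\cdots$, the terms of order $k^2$ give
\begin{equation}
c=\frac{\oint Yf^{-1}\,dr}{\oint YU\,dr}=1-Q^2+Y_0+Y_1 .
\end{equation}
The product $Y$ satisfies $(f(fY')')'+4\lambda^0VY'+2\lambda^0V'Y=0$, where primes denote $r$-derivatives. Write $V=r^{-2}+\beta_1r^{-3}+\beta_2r^{-4}+\cdots$, with $\beta_1=b-1$ and $\beta_2=d-b+Q^2$. The coefficients of $r^{-3}$ and $r^{-4}$ give
\begin{equation}
Y_0=-\frac{1+\lambda^0\beta_1}{2\lambda^0},\qquad
Y_1=\frac{3+6Q^2-4\lambda^0\beta_2+3\beta_1(1+\lambda^0\beta_1)}{6+8\lambda^0}.
\end{equation}
Therefore
\begin{equation}
c=\frac{-3+5\lambda^0+(12+\Theta)(\lambda^0)^2}{2\lambda^0(3+4\lambda^0)} .
\label{eq:c}
\end{equation}
By continuity this also holds at $\lambda^0=1/4$. Assumption (B) makes the numerator smaller than $-3+5/4+28/16=0$.
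\end{proof}

For the Regge--Wheeler potential, \eqref{eq:c} is equivalent to the known second order term of the renormalized angular momentum~\cite{mano}.

\subsection{Highly excited states}\label{sec:high}
We now continue the geometric tower of shallow bound states~\cite{volkel25,hod,shahzad} to complex coupling. Whenever $\Delta(\lambda,k)=2\cos2\pi\nu$ with $2\nu\notin\bZ$, we can write
\begin{equation}
D=A\,k^{\nu}+B\,k^{-\nu},\qquad
A=k^{-\nu}\,\frac{D(\lambda,t+2\pi i)-e^{-2\pi i\nu}D(\lambda,t)}{2i\sin2\pi\nu}.
\label{eq:AB}
\end{equation}
Here $k^\nu=e^{\nu t}$, and $B$ is given by the same formula with $\nu\to-\nu$ at the same $\lambda$. By \eqref{eq:rec}, $A$ and $B$ are invariant under $t\to t+2\pi i$. Where $AB\neq0$, the spectral curve is
\begin{equation}
e^{2\mu t}=R,\qquad R:=-\frac{kA}{B},\qquad \mu=\frac12-\nu .
\label{eq:R}
\end{equation}

For $2\mu\notin\bZ$ and small $k$, \eqref{eq:Delta0} allows us to solve $\Delta=2\cos2\pi\nu$ for $\lambda=\lambda(\mu,k)=1/4-\mu^2+\cO(k^2)$. We use $(\mu,k)$ as local coordinates. By \eqref{eq:rough}, $A$ and $B$ have at most poles at $k=0$. Their Laurent coefficients are holomorphic on the connected set $2\mu\notin\bZ$.

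For each $\lambda>1/4$, the function $D(\lambda,\cdot)$ has real zeros tending to $-\infty$. Along them $\mu$ is imaginary up to $\cO(k^2)$, so $|e^{2\mu t}|\to1$. Taking $\lambda$ such that the leading Laurent coefficients do not vanish, we see that neither $A$ nor $B$ is identically zero, and that $R$ has order zero in $k$. It follows that there is a closed countable set $X=-X$, containing $\frac12\bZ$, such that for $\mu\notin X$ the function $R$ is holomorphic and non-zero near $(\mu,0)$, and \eqref{eq:R} describes $\cC$ there. We call $\lambda=1/4-\mu^2$ \textit{generic} if $\mu\notin X$.

Take $\mu_*\notin X$ with $\im\mu_*\leq0$. Since $X$ is countable, there is a point $\mu_1$ on the negative imaginary axis such that the segment $[\mu_*,\mu_1]$ misses $X$. (We take $\mu_1=\mu_*$ if $\mu_*$ is imaginary.) Choose thin convex open neighborhoods $\cU\Subset\cU'$ of the segment and a small $\varepsilon>0$, so that $\Phi=\log R$ is holomorphic and bounded on $\cU'\times\{|k|<\varepsilon\}$. In this region $\cC$ is given by
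\begin{equation}
2\mu t=\Phi(\mu,k)+2\pi im,\qquad m\in\bZ .
\label{eq:tower}
\end{equation}
For large positive $m$, let
\begin{equation}
\Omega_m=\{t:\ \re t<\log\varepsilon,\ \ \pi im/t\in\cU\}.
\end{equation}
This set is connected, because in the variable $\pi im/t$ it is the intersection of $\cU$ with a disk. On it $|t|\geq m/C$. By Rouch\'e's theorem, \eqref{eq:tower} has exactly one solution $\mu\in\cU'$ for each $t\in\Omega_m$. This solution is simple, and $\mu=\pi im/t+\cO(1/m)$. Its graph $T_m$ is a connected set of regular points of $\cC$, and so lies in one component.

The sheets $T_m$ are related to the arcs in two ways.
\begin{itemize}
\item[(i)] $T_m$ meets an arc $\gamma_n$, with $n\to\infty$ as $m\to\infty$. Indeed, $\Omega_m$ contains the real point $t=-\pi m/|\mu_1|$. There $\lambda$ tends to $\lambda':=1/4+|\mu_1|^2$ as $m\to\infty$, which by \eqref{eq:thresholds} cannot happen on a fixed arc.
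\item[(ii)] Every $\gamma_n$ with large $n$ meets some $T_m$, with $m\to\infty$ as $n\to\infty$. Indeed, $\gamma_n$ crosses $\lambda=\lambda'$ at a real $t$ that tends to $-\infty$. At this point \eqref{eq:tower} holds with $\pi im/t\to\mu_1$.
\end{itemize}

\begin{lemma}\label{lem:high}
One component $Z_\infty$ of $\cC$ contains all but finitely many arcs.
\end{lemma}

\begin{proof}
By (ii), it is enough to join $T_m$ to $T_{m+1}$ for all large $m$, for one choice of $\mu_*$. We look for a loop on a level curve of $\Delta$ along which $R$ winds once.

Consider \eqref{eq:node} with $k$ in a small annulus and $|\nu|\ll|k|$. Its two solutions are
\begin{equation}
\eta=\pm i\sin\pi k\,\Bigl(1-\frac{\sin^2\pi\nu}{\sin^2\pi k}\Bigr)^{1/2}.
\end{equation}
Each is single valued in $k$ and \textit{even} in $\nu$. On each of them, \eqref{eq:AB} therefore gives $B(\nu,k)=A(-\nu,k)$. The function $A$ has at most a simple pole at $\nu=0$. It is not identically zero, since $D$ is not. Thus $A=\nu^j(A_j(k)+\cO(\nu))$ with $A_j\not\equiv0$. Choose a circle $|k|=\rho$ in the annulus on which $A_j\neq0$ for both solutions. Then $A/B\to(-1)^j$ uniformly on this circle as $\nu\to0$. For small $\nu$, the ratio $A/B$ has winding number zero, and $R=-kA/B$ has winding number one.

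Fix such a small $\nu_*>0$ with $\mu_*=1/2-\nu_*\notin X$, and construct the sheets $T_m$ for this $\mu_*$. Over a disk slightly larger than $|k|\leq\rho$, the level curve \eqref{eq:node} with $\nu=\nu_*$ is a connected double cover branched at $k=\pm\nu_*$. It contains the point $(\lambda(\mu_*,k_0),k_0)$, where $k_0\neq0$ is small, and $AB\neq0$ there. So the zeros of $AB$ with $k\neq0$ are isolated on it. Starting from this point, we go out to $|k|=\rho$, avoiding these zeros and $k=0,\pm\nu_*$. We then go once around the circle and return by the same route. Along this loop, $\lambda(\mu,k)$ and $R(\mu,k)$ continue analytically for $\mu$ near $\mu_*$ and return to themselves, while $\Phi\to\Phi+2\pi i$.

For large $m$, choose $t_0=\pi im/\mu_*+\cO(1)$ with $e^{t_0}=k_0$. Then $t_0\in\Omega_m$ and $t_0+2\pi i\in\Omega_{m+1}$. As $k$ runs along the loop, $t-t_0$ stays bounded. By Rouch\'e's theorem, \eqref{eq:tower} keeps a unique simple solution $\mu=\mu_*+\cO(1/m)$. This gives a path of regular points of $\cC$ that starts on $T_m$. Since $\Phi$ has gained $2\pi i$, the path ends on $T_{m+1}$.
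\end{proof}

By (i), $Z_\infty$ contains $T_m$ for all large $m$, whichever $\mu_*$ is used. This has the following consequence.

\begin{lemma}\label{lem:barrier}
Let $K$ be a compact set of generic values of $\lambda$. There is a constant $C$ such that no component other than $Z_\infty$ has a point with $\lambda\in K$ and $\re t<-C$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of such points with $\re t_j\to-\infty$ and with coordinates $\mu_j\to\mu_*\notin X$. By \eqref{eq:R}, $\re(\mu_jt_j)$ is bounded, while $|\mu_jt_j|\to\infty$. The coordinates $\mu$ and $-\mu$ describe the same $\lambda$. Passing to a subsequence and choosing the sign, we may assume $\im(\mu_jt_j)\to+\infty$. Then $\re t_j<0$ implies $\im\mu_*\leq0$, so the sheets $T_m$ can be constructed for this $\mu_*$. Our points satisfy \eqref{eq:tower} with $m_j\to+\infty$ and $\pi im_j/t_j\to\mu_*$. For large $j$ they lie on $T_{m_j}\subset Z_\infty$. Being regular points of $\cC$, they lie on no other component.
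\end{proof}

\subsection{The remaining states}
\begin{proof}[Proof of Theorem~\ref{th:2}]
Suppose that there is a component $Z\neq Z_\infty$. By Lemmas~\ref{lem:finite} and~\ref{lem:high}, it is the zero set of a polynomial $H$ of degree $N\geq1$. We follow its roots to remote sheets of $\log k$ and obtain a contradiction in the limit.

\medskip\noindent\textit{Step 1: the roots at small $k$.}
Surround the numbers $\lambda_n^0$, $n\in S(Z)$, by disjoint circles of generic values. These can be taken arbitrarily small. By Lemma~\ref{lem:barrier}, no root of $H$ lies on them when $\re t<-C$. The number of roots inside each circle is then constant on this half-plane, and can be read off on the real axis. Hence the $N$ roots tend to the numbers $\lambda_n^0$, counted with multiplicity, as $\re t\to-\infty$. The convergence is \textit{uniform in} $\im t$.

\medskip\noindent\textit{Step 2: a limit on remote sheets.}
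Let $F_p(t)$ be the polynomial $H(\cdot,t+2\pi ip)$ up to a constant factor. Thus $F_p$ is a holomorphic map from $\Omega$ to $\bP^N$, the space of unordered $N$-tuples of points of the Riemann sphere.

Suppose that $\Delta\notin[-2,2]$ and $P\neq0$ at $(\lambda_*,t_*)$. In \eqref{eq:apm} we can then take $|\Lambda|>1$, and $a_+\neq0$. So $D(\lambda,t+2\pi ip)$ has no zeros in a fixed neighborhood of $(\lambda_*,t_*)$ for large $p$.\footnote{This is the familiar mechanism that locates the limits of zeros of recursively defined polynomials~\cite{beraha}.} By Lemma~\ref{lem:hill}, such a $\lambda_*$ exists for every $t_*\in\Omega$. Near $t_*$, the symmetric functions of $1/(\lambda-\lambda_*)$, taken over the roots of $F_p$, are bounded for large $p$. By Montel's theorem, a subsequence of $F_p$ with $p\to+\infty$ converges locally uniformly to a holomorphic map $F:\Omega\to\bP^N$.

The conclusion of Step 1 also holds for the roots of $F$. Moreover, every finite root of $F$ satisfies $\Delta\in[-2,2]$ or $P=0$.

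\medskip\noindent\textit{Step 3: the roots of $F$ follow level curves.}
Let $\ell(t)$ be a locally holomorphic root of $F$ in a half-plane $\re t<-C$. Its continuations in this half-plane tend to one number $\lambda^0\in[0,1/4]$ as $\re t\to-\infty$. We claim that $\Delta(\ell(t),k)$ is constant.

If it is not, then $P(\ell(t),k)\equiv0$ by Step 2. Since $P$ has at most a pole along $k=0$, for small $k$ the root $\ell$ is a Puiseux branch of $P=0$ through $(\lambda^0,0)$. So $\Delta(\ell,k)$ is a non-constant holomorphic function of a root of $k$, whose value at zero lies in $[-2,2]$. By the open mapping theorem, it takes a value in $(-2,2)$ at some $t_1$ with arbitrarily small $|k|$. Use \eqref{eq:apm} near $(\ell(t_1),t_1)$. Along $\ell$, the function $\Lambda$ is not constant and has modulus one at $t_1$. Hence both $|\Lambda|>1$ and $|\Lambda|<1$ occur on open sets of $t$ near $t_1$. Since $\ell(t)$ is a limit of zeros of \eqref{eq:apm}, $a_+$ vanishes on the first set and $a_-$ on the second. By the identity theorem both vanish along $\ell$. This contradicts Lemma~\ref{lem:common}.

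Thus $\Delta(\ell,k)=\Delta(\lambda^0,0)$, and for small $k$ the root $\ell$ is one of the functions $G(k)$ of Lemma~\ref{lem:level}. In particular, no root of $F$ vanishes for small $k\neq0$. Now $H(0,t)=1$, so the maps $F_p$ omit the hyperplane of polynomials that vanish at $\lambda=0$. By Hurwitz's theorem, $F$ either lies in this hyperplane or omits it. We conclude that
\begin{equation}
\lambda=0\text{ is not a root of }F(t)\text{ for any }t\in\Omega .
\label{eq:nozero}
\end{equation}

\medskip\noindent\textit{Step 4: the level curve is a parabola.}
Fix one root $G$, and continue it over $\Omega$ as a root of $F$. The identity $\Delta(G,k)=\Delta(\lambda^0,0)$ persists. For small $k$, no other root of $F$ satisfies it. Indeed, different values of $\lambda^0$ give different values of $\Delta$; the graph \eqref{eq:G1} is unique for $\lambda^0>0$; and by \eqref{eq:thresholds} at most one root tends to $0$. So the continuation is single valued and meromorphic on $\Omega$. By the identity theorem it is $2\pi i$-periodic, and we regard it as a function of $k$.

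Lemma~\ref{lem:hill} gives $|\im G(k)|\leq C(1+|k|^2)$. Hence $G$ has no poles, and the isolated singularities at $k=-\kappa,-2\kappa,\dots$ are removable. An entire function with this bound is a polynomial of degree at most two. By Lemma~\ref{lem:level},
\begin{equation}
G(k)=\lambda^0+ck^2\quad(\lambda^0c\neq0)\qquad\text{or}\qquad G(k)=\pm ik+k^2 .
\end{equation}
In either case $G$ has a zero off the half-line $k\leq0$. This contradicts \eqref{eq:nozero}.

Therefore $\cC=Z_\infty$ is irreducible, and Theorem~\ref{th:2} follows as explained in section~\ref{sec:recover}.
\end{proof}

\subsection{Divergence of the WKB series}
\begin{proof}[Proof of Theorem~\ref{th:3}]
Borel summability is proved in appendix~\ref{app:Borel}, and the last assertion then follows from Theorem~\ref{th:2}.

Suppose that the series of $E_n$ converges. Its sum equals its Borel sum, so $E_n$ is holomorphic at $\hbar=0$, with $E_n(0)=-V_{\max}\neq0$. Then $1/k=\hbar/\sqrt{-E_n}$ is a local coordinate, and $\lambda_n=\hbar^{-2}$ is a single valued function of $k$ near $k=\infty$. We continue the identity $D(\lambda_n(t),t)=0$ once around this point and obtain
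\begin{equation}
D(\lambda_n(t),t+2\pi i)=0
\end{equation}
for large real $t$. By real analyticity this holds on the whole arc $\gamma_n$. As $t\to-\infty$ the arc approaches $(\lambda_n^0,0)$, and we have a contradiction with Lemma~\ref{lem:common}.
\end{proof}

\section{Examples}\label{sec:ex}
It remains to check the assumptions. In this section $L=l(l+1)$ and $z=1/r$.

\subsection{Schwarzschild black hole}
The Regge--Wheeler potential has $Q=0$ and
\begin{equation}
U=\frac{L}{r^2}+\frac{1-s^2}{r^3},\qquad s=0,1,2,\quad l\geq s .
\end{equation}
Assumption (A) is clear. For $l\geq1$ we have $|b|\leq1/2$ and $d=0$, so $\Theta\leq27/4$ and (B) holds. The potential $V=z^2(1-z)(L+(1-s^2)z)$ is a product of positive linear factors on $0<z<1$. Hence $\partial_z^2\log V<0$, which gives (C).

The Zerilli potential ($l\geq2$) has
\begin{equation}
U=\frac{(L-2)^2(Lr^3+3r^2)+9(L-2)r+9}{r^3\bigl((L-2)r+3\bigr)^2}.
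\end{equation}
It satisfies (A). Here $b=3/L-6/(L-2)\in[-1,0)$ and $d=27/(L-2)^2-9/(L(L-2))>0$, so $\Theta\leq12$ and Theorem~\ref{th:2} applies. The authors of~\cite{shahzad} asked when the different bound state spectra of two isospectral barriers lead to the same quasinormal spectrum. For the Regge--Wheeler and Zerilli potentials, each ground state yields the full spectrum, provided that all paths of continuation are allowed.

\subsection{Reissner--Nordstr\"om black hole}
The odd-parity potentials are given by
\begin{equation}
U=z^2T,\qquad T=L-qz+4Q^2z^2,\qquad q=q_\pm=\frac12\Bigl(3\pm\sqrt{9+16Q^2(L-2)}\Bigr),
\end{equation}
with $l\geq1$ for $q_-$ and $l\geq2$ for $q_+$. The square root lies between $3$ and $2l+1$. So $1-l\leq q_-\leq0$ and $3\leq q_+\leq l+2$.

For $q_-$ we clearly have $T>0$. For $q_+$, the function $r^2T=Lr^2-qr+4Q^2$ increases on $r\geq1/2$. Using $Q^2=r_+(1-r_+)$ and $r_+\geq1/2$, we get
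\begin{equation}
r^2T\geq r_+\bigl[(L-4)r_++4-q_+\bigr]\geq\frac{r_+\,l(l-1)}{2}\geq\frac12\qquad(r\geq r_+).
\label{eq:T}
\end{equation}
Thus (A) holds for all $Q\leq1/2$. Since $b=-q/L\in[-2/3,1/6]$ and $d\geq0$, we have $\Theta\leq25/3$. Thus (B) holds for all $Q<1/2$.

Finally, $V=z^2(1-r_+z)(1-r_-z)T$ gives
\begin{equation}
\partial_z^2\log V\leq-\frac2{z^2}-\frac{1}{(1/r_+-z)^2}+\frac{8Q^2}{T}.
\end{equation}
If $L-qz\geq0$, the last term is at most $2/z^2$. Otherwise $q=q_+$ and $3/2<z<1/r_+\leq2$. Then the middle term is below $-4$, and the last one is at most $4/z^2<2$ by \eqref{eq:T}. In both cases $\partial_z^2\log V<0$, and (C) follows.

\section{Summary}\label{sec:summary}
For the Schwarzschild and non-extremal Reissner--Nordstr\"om black holes, and for each multipole $l\geq1$, we have established the following chain.
\begin{enumerate}
\item The WKB series of the fundamental mode diverges, as does that of every overtone.
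\item Its Borel sum is the ground state energy of the inverted potential at small $\hbar$.
\item Analytic continuation of this energy gives all the excited energies.
\item Continuation to $\hbar^2=-1$ gives every quasinormal frequency.
\end{enumerate}
So a single series determines the whole spectrum. The singularities found in~\cite{ma} limit a particular way of continuing, but no overtone is lost from the analytic function.

Some questions remain. For $l=0$ and for the extremal black hole we have proved only Theorem~\ref{th:1}. Our argument for irreducibility uses the inverse-square tail and the regular singularity at the horizon, and one of them is absent in each case. Also, the theorems assert the existence of paths, and they are not a numerical algorithm. We have not shown that the direct rotation of $\hbar$ from $1$ to $i$ takes $E_n$ to the $n$-th overtone, nor that the Laplace integral used in~\cite{hatsuda} converges at $\hbar=i$ itself. It would be valuable to locate the branch points of the spectral curve, and so to find an explicit path for each mode.

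\appendix

\section{Borel summability at small $\hbar$}\label{app:Borel}
We follow the usual strategy for anharmonic oscillators~\cite{graffi}, which rests on Watson's theorem~\cite[sec.~XII.4]{reed}. Suppose that $w(\hbar)$ is holomorphic for small $|\hbar|$ in $|\arg\hbar|\leq\pi/2+\delta$, and that there
\begin{equation}
\Bigl|w(\hbar)-\sum_{j<J}c_j\hbar^j\Bigr|\leq C^{J+1}J!\,|\hbar|^J\qquad\text{for all }J .
\label{eq:watson}
\end{equation}
Then the series is Borel summable to $w$ for small $\hbar>0$. We verify these conditions for fixed $n$.

\medskip\noindent\textit{Reduction to an oscillator.}
By (C), the equation $y\,dy=\pm\sqrt{V_{\max}-V}\,dx$ for $x\gtrless x_0$, with $y(x_0)=0$, defines an increasing analytic diffeomorphism $x(y)$ of the real line. Put
\begin{equation}
\psi=x'(y)^{1/2}\phi,\qquad y=h\xi,\qquad h=\hbar^{1/2},\qquad E=-V_{\max}+\frac{\hbar\,w}{x'(0)^2}.
\end{equation}
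The Schr\"odinger equation becomes
\begin{equation}
\bigl[H_0+h^2\sigma(h\xi)-w\,\alpha(h\xi)\bigr]\phi=0,\qquad H_0=-\partial_\xi^2+\xi^2,
\label{eq:osc}
\end{equation}
where $\alpha=x'(y)^2/x'(0)^2$ and $-2\sigma$ is the Schwarzian derivative of $x(y)$.

Near infinity $x=r+\log r+\cO(1/r)$, and near the horizon $r$ is a holomorphic function of $e^{2\kappa x}$. So $V$ is holomorphic and tends to zero for large $|x|$ in sectors around the real axis, where $y^2\sim\pm2\sqrt{V_{\max}}\,x$. It follows that $\alpha$ and $\sigma$ are holomorphic near the closed double sector $|\arg(\pm y)|\leq\delta$ for a small $\delta$. They satisfy $|\alpha|\leq C(1+|y|^2)$ and $|\sigma|\leq C$ there.

\medskip\noindent\textit{The eigenvalue in a sector.}
For $-\delta\leq\arg\hbar\leq\pi/2+\delta$, we consider \eqref{eq:osc} on the line $y\in e^{i\delta}\bR$. Then $\xi\in e^{i\chi}\bR$ with $|\chi|\leq\pi/4-\delta/2$. On such a line, $H_0$ has compact resolvent and the domain of the ordinary oscillator. Its eigenvalues $2n+1$ are simple, with Hermite functions of $\xi$ as eigenfunctions~\cite{davies}.

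The perturbation $h^2\sigma-w(\alpha-1)$ is $\cO(|h|)(1+|\xi|^2)$, so it is $\cO(|h|)$ relative to $H_0$. By regular perturbation theory, for small $|h|$ there is exactly one $w(\hbar)$ near $2n+1$ for which \eqref{eq:osc} has a solution $\phi$ in the domain. This solution tends to the normalized $n$-th Hermite function $\phi_0$ in the graph norm, uniformly in $\chi$. The function $w$ is holomorphic, since the line in $y$ is fixed.

The line $e^{-i\delta}\bR$ covers the conjugate sector. For $\hbar>0$, the $n$-th bound state has $w\to2n+1$, and its asymptotic expansion is the Rayleigh--Schr\"odinger series~\cite{simon}. Its wave function behaves as $e^{\mp kx}$, and so decays on both rotated lines. By uniqueness, both constructions continue $E_n$. Thus $w$ is holomorphic in $|\arg\hbar|\leq\pi/2+\delta$.

\medskip\noindent\textit{The coefficients.}
Let $\alpha_m$ and $\sigma_m$ be the Taylor coefficients of $\alpha$ and $\sigma$. The formal solution $w=\sum w_jh^j$, $\phi=\sum\phi_jh^j$, with $\phi_j\perp\phi_0$ in $L^2(\bR)$ for $j\geq1$, is determined by
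\begin{equation}
(H_0-w_0)\phi_j-w_j\phi_0=\sum_{\substack{i+m+p=j\\ i,p<j}}w_i\alpha_m\xi^m\phi_p-\sum_{m+p=j-2}\sigma_m\xi^m\phi_p .
\label{eq:BW}
\end{equation}
By parity, $w_j=0$ for odd $j$. By induction, $\phi_j$ is a combination of Hermite functions of index at most $n+j$.

Put $M_j=\sqrt{(n+j)!/n!}$. Then $M_iM_{j-i}\leq M_j$, and the ladder operators give $\|\xi^m\phi_p\|\leq2^{m/2}(M_{p+m}/M_p)\|\phi_p\|$. So the numbers $s_j=(|w_j|+\|\phi_j\|)/M_j$ satisfy $s_j\leq\sum C^{m+1}s_is_p$, with the range of the first sum in \eqref{eq:BW}. The series $\sum_{j\geq1}s_jh^j$ is therefore majorized by the solution $s(h)$, $s(0)=0$, of
\begin{equation}
s=C\Bigl[\frac{(s_0+s)^2}{1-Ch}-s_0^2-2s_0s\Bigr].
\end{equation}
This solution is holomorphic at $h=0$ by the implicit function theorem. Hence
\begin{equation}
|w_j|+\|\phi_j\|\leq C^{j+1}\sqrt{j!}\,.
\label{eq:gevrey}
\end{equation}
Cauchy's estimate for the generating function bounds the $j$-th normalized Hermite polynomial by $C_\tau^{j+1}e^{\tau|\xi|^2}$, for any $\tau>0$. So on our rotated lines, too, $\|\xi^m\phi_p\|\leq C^{m+p+1}\sqrt{(m+p)!}$.

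\medskip\noindent\textit{The remainder.}
Let $w^{(N)}$ and $\phi^{(N)}$ be the sums over $j<N$, and insert them into \eqref{eq:osc}. On the double sector, the $m$-th Taylor remainders of $\alpha$ and $\sigma$ are bounded by $C^{m+1}|y|^m(1+|y|^2)$. All terms of order less than $N$ in $h$ cancel. The residual $\mathcal{R}$ consists of $\cO(N^2)$ terms, each with norm at most $C(C|h|\sqrt j)^j$ for some $N\leq j\leq2N$.

Choose $N=\lfloor c_0/|\hbar|\rfloor$ with $c_0$ small. Then $\|\mathcal{R}\|=\cO(N^22^{-N})$, and $\phi^{(N)}\to\phi_0$ as $h\to0$. Pairing with the true solution, without complex conjugation, gives
\begin{equation}
(w-w^{(N)})\int\alpha(h\xi)\,\phi\,\phi^{(N)}d\xi=\int\phi\,\mathcal{R}\,d\xi .
\end{equation}
The integral on the left tends to $\int\phi_0^2\,d\xi=1$. Thus $w-w^{(N)}=\cO(e^{-1/(C|\hbar|)})$ uniformly in the sector.

Now $e^{-1/(C|\hbar|)}\leq C^JJ!\,|\hbar|^J$ for every $J$. By \eqref{eq:gevrey}, the terms between the orders $h^{2J}$ and $h^N$ have a sum of at most $C^{J+1}J!\,|\hbar|^J$ in absolute value. (If $2J\leq N$, their bounds decrease geometrically. If $2J>N$, we use $j|\hbar|\geq c_0/2$ for $j\geq N$.) This proves \eqref{eq:watson} with $c_j=w_{2j}$.

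\end{document}
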